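# Convergence and Counting for Exotic Lattices: an Elementary Approach

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a Hadamard manifold whose sectional curvature lies between two negative constants, and let $\Gamma$ be a discrete, torsion-free group of isometries of $X$. Two objects measure the size of its orbits.

1) The *orbital function*
$$v_\Gamma(x,y;R)=\#\{\gamma\in\Gamma : d(x,\gamma y)\le R\},$$
whose exponential growth rate is denoted by $\delta_\Gamma$.

2) The *Poincaré series* $P_\Gamma(s)=\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}$, where $o\in X$ is a base point. Its abscissa of convergence is $\delta_\Gamma$, and $\Gamma$ is called *convergent* or *divergent* according as $P_\Gamma(\delta_\Gamma)$ is finite or not.

We write $f\asymp g$ when $f/g$ stays between two positive constants for large values of the variable, and $f\sim g$ when $f/g\to1$. The general behaviour of $v_\Gamma$ is governed by the Bowen–Margulis measure $m_\Gamma$.

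**Theorem 1.1** (Margulis, Roblin; see [Ro]). *Suppose that $\Gamma$ is non-elementary, with non-arithmetic length spectrum. Then $e^{-\delta_\Gamma R}v_\Gamma(x,y;R)$ tends to a positive limit if $m_\Gamma$ is finite, and to $0$ otherwise.*

Assume now that $\Gamma$ is a *nonuniform lattice*, meaning that $\Gamma\backslash X$ is noncompact and has finite volume. It is called *exotic* if some parabolic subgroup has the same growth rate as $\Gamma$. Dal'Bo, Otal and Peigné [DOP] showed that a lattice which is not exotic is divergent. They also showed that a divergent lattice has finite measure $m_\Gamma$ if and only if
$$\sum_{p\in\mathcal P_i}d(o,po)\,e^{-\delta_\Gamma d(o,po)}<\infty \tag{1}$$
for each maximal parabolic subgroup $\mathcal P_i$. Theorem 1.1 therefore leaves the order of growth undetermined only for exotic lattices.

Such lattices were constructed by Dal'Bo, Peigné, Picaud and Sambusetti [DPPS]. This note gives short proofs of their three main results, Theorems 1.2, 1.3 and 1.4 of [DPPS], in the following stronger form. Let $N\ge2$ and let $\bar X=\Gamma\backslash\mathbb H^N$ be **any** noncompact hyperbolic manifold of finite volume. Torsion-free subgroups of finite index in $O^+(N,1;\mathbb Z)$ provide examples in every dimension.

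**Theorem 1.2.** *The manifold $\bar X$ carries a complete metric of finite volume and pinched negative curvature for which $\Gamma$ is exotic and convergent.*

**Theorem 1.3.** *It also carries such a metric for which $\Gamma$ is exotic and divergent. The measure $m_\Gamma$ can be made finite or infinite.*

**Theorem 1.4.** *Let $\kappa\in\,]0,1[$ and let $L$ be any slowly varying function. The metric of Theorem 1.3 can be chosen so that, for all points $x,y$ of the universal cover,*
$$v_\Gamma(x,y;R)\asymp\frac{e^{\delta_\Gamma R}}{R^{1-\kappa}L(R)}.$$

In [DPPS], the last two theorems are proved for certain punctured spheres, with $\kappa>1/2$ in Theorem 1.4, and Theorem 1.3 is left open for $N\ge3$. Those proofs use a symbolic coding of a free group, the spectral and perturbation theory of transfer operators, and the Fourier analysis of Erickson's strong renewal theorem [E1]. Codings and transfer operators also underlie the later work on Schottky products by Vidotto [Vi], who treats all $\kappa\in\,]0,1]$, and by Peigné, Tapie and Vidotto [PTV].

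We replace these tools by two counting arguments.

- Expanding a product over the cusp excursions of a geodesic shows that convergence of the Poincaré series is an open condition on the cusp metric (Section 3). This yields convergent lattices, and it forces divergence at the end of an interval of convergent metrics (Section 4).
- A geodesic segment with a marked time is essentially a triple: the part before the current excursion, the excursion, and the part after it. Counting these triples once at fixed time and once at bounded length determines the order of $v_\Gamma$ (Section 5).

The second argument applies to every divergent lattice with suitable parabolic growth; see Theorem 5.1.

Several ingredients come from earlier work. The deformation of cusps, the decomposition into excursions and the use of ping-pong to bound a Poincaré series from below are in [DOP] and [DPPS]. Sliding a profile up the cusp until a critical position is reached is Peigné's idea [Pe]. Section 5 imitates classical identities of renewal theory, which are indicated where they occur. Apart from criterion (1), which serves only for the last sentence of Theorem 1.3, we quote only standard facts on negative curvature, crystallographic groups and slow variation.

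**Remark.** The method gives two-sided estimates, which is what Theorem 1.4 of [DPPS] asserts. It does not give exact equivalents. In particular, we neither use nor recover those of [Vi], or the auxiliary Theorem 6.1 of [DPPS], which is an equivalent for a count by Busemann cocycles under a hypothesis on parabolic tails alone.

## 2. Geometry of finite volume manifolds

### 2.1. Setting

Let $\Gamma$ be a nonuniform lattice of $X$. It is non-elementary, so $\delta_\Gamma>0$ and $\Gamma$ fixes no point of $\partial X$.

By the thick–thin decomposition [Eb], [Bo], there is a $\Gamma$-invariant, locally finite family of disjoint closed horoballs, consisting of the translates of finitely many inequivalent horoballs $\mathcal H_1,\dots,\mathcal H_l$. The stabilizer $\mathcal P_i$ of $\mathcal H_i$ acts cocompactly on $\partial\mathcal H_i$, and $\Gamma$ acts cocompactly on the complement $X_0$ of the interiors of all the horoballs. Fix $o\in X_0$ and $D>0$ such that
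$$d(x,\Gamma o)\le D\quad(x\in X_0),\qquad d(x,\mathcal P_i o)\le D\quad(x\in\partial\mathcal H_i). \tag{2}$$
Put $|\gamma|=d(o,\gamma o)$ and $\mathcal P=\mathcal P_1\cup\dots\cup\mathcal P_l$. For $E\subset\Gamma$, put $v_E(R)=\#\{\gamma\in E:|\gamma|\le R\}$.

The space $X$ is Gromov hyperbolic [BH], so there is a constant $\Delta$ with the following two properties.

- **(a)** Each side of a geodesic triangle, possibly with one ideal vertex, lies within $\Delta$ of the union of the other two.
- **(b)** If $d(x,y)+d(y,z)\le d(x,z)+C$, then $y$ lies within $C+\Delta$ of $[x,z]$.

A positive measurable function $L$ is *slowly varying* if $L(\lambda t)/L(t)\to1$ as $t\to\infty$, for every $\lambda>0$. The convergence is then locally uniform in $\lambda$. After changing $L$ on a bounded interval, we may assume that $\log L$ is locally bounded. Karamata's theorem states that
$$\int_R^\infty \frac{L(t)}{t^{1+\kappa}}\,dt\sim\frac{L(R)}{\kappa R^{\kappa}}\quad(\kappa>0),\qquad \int_1^R\frac{L(t)}{t^{\kappa}}\,dt\sim\frac{R^{1-\kappa}L(R)}{1-\kappa}\quad(\kappa<1). \tag{3}$$
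For these facts see [BGT, §§1.2 and 1.5].

### 2.2. Cusp profiles

From here to the end of Section 4, $\Gamma$ is a nonuniform lattice of $\mathbb H^N$. The data $\mathcal H_i$, $o$, $D$ are chosen for the hyperbolic metric, and
$$\delta=\tfrac32(N-1).$$
Write $\mathcal H_i=\mathbb R^{N-1}\times[0,\infty[$, with hyperbolic metric $e^{-2t}dx^2+dt^2$. The group $\mathcal P_i$ acts on the first factor as a discrete cocompact group of Euclidean isometries. Let $\mathcal S_i$ be the set of points of $\partial\mathcal H_i=\mathbb R^{N-1}$ within hyperbolic distance $D$ of $o$. Then $\mathcal P_i\mathcal S_i=\partial\mathcal H_i$, and we place the origin $0$ of $\mathbb R^{N-1}$ in $\mathcal S_i$.

A *profile* is a smooth function $\phi:\mathbb R\to\mathbb R$ such that
$$\phi(t)=t\ \text{ for }t\le0,\qquad 1\le\phi'\le4,\qquad|\phi''|\le\tfrac12 .$$
Let $g_\phi$ be the $\Gamma$-invariant metric which is hyperbolic on $X_0$ and equals $e^{-2\phi(t)}dx^2+dt^2$ on each $\mathcal H_i$. It is complete, and the quotient has finite volume. In the horoballs its sectional curvatures lie between $-\phi'^2$ and $\phi''-\phi'^2$, hence in $[-17,-\frac12]$.

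We write $d_\phi$, $|\gamma|_\phi$ and $P_\phi(s)$ for the corresponding distance, displacement and Poincaré series. A larger profile gives a smaller metric. In particular $d_\phi$ is at most the hyperbolic distance, so (2) holds for every profile with the same $D$.

Each $\mathcal H_i$ is still a horoball for $g_\phi$, and is therefore convex. Indeed, let $z_r=(0,r)$. For $y=(x,t)\in\mathcal H_i$ and $r\ge t$,
$$r-t\le d_\phi(y,z_r)\le r-t+e^{-\phi(r)}\|x\|,$$
while $d_\phi(y,z_r)\ge r+d_\phi(y,\mathcal H_i)$ for $y\notin\mathcal H_i$. So $\mathcal H_i$ is the set where the Busemann function $\lim_r\,(r-d_\phi(\cdot,z_r))$ is nonnegative.

The next estimate is well known; compare [DOP] and [DPPS1].

**Lemma 2.1.** *Let $x,y\in\partial\mathcal H_i$ and $h\ge0$.*

*(i) If $\|x-y\|\le e^{\phi(h)}$, then $d_\phi(x,y)\le2h+1$.*

*(ii) If $d_\phi(x,y)\le 2h$, then $\|x-y\|\le2e^{\phi(h)}$.*

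*Consequently $v_{\mathcal P_i}(R)\asymp e^{(N-1)\phi(R/2)}$ for the metric $g_\phi$.*

**Proof.** For (i), go up to height $h$, move horizontally, and come down.

For (ii), the geodesic from $x$ to $y$ stays in $\mathcal H_i$. At distance $r$ from its nearer endpoint it has height at most $r$, so its $\mathbb R^{N-1}$-coordinate moves with Euclidean speed at most $e^{\phi(r)}$. Since $\phi'\ge1$, we get $\|x-y\|\le2\int_0^he^{\phi(r)}dr\le2e^{\phi(h)}$.

The last assertion follows because $|p|_\phi$ differs from $d_\phi(0,p0)$ by at most $2D$, the number of $p\in\mathcal P_i$ with $\|p0\|\le\rho$ is $\asymp\rho^{N-1}$, and $\phi$ is Lipschitz. $\Box$

**Lemma 2.2.** *Let $\kappa>0$ and $K>0$, and let $L$ be slowly varying. There is a profile $\phi$ such that $\phi(h)\ge3h+K$ for some $h\ge0$, and*
$$e^{(N-1)\phi(R/2)}\asymp e^{\delta R}R^{-1-\kappa}L(R).$$

**Proof.** Put $u(t)=\frac1{N-1}\log\big(t^{-1-\kappa}L(t)\big)$. Then $u(t+s)-u(t)\to0$ as $t\to\infty$, uniformly for $|s|\le1$. Convolution with a smooth probability density supported in $[-1,1]$ therefore gives a smooth function $\tilde u$, defined for large $t$, such that $\tilde u-u$, $\tilde u'$ and $\tilde u''$ tend to $0$.

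Let $\phi'$ rise slowly from $1$ to $4$, stay equal to $4$ until $\phi(t)\ge3t+K$, and then decrease slowly to $3$. Sufficiently far out, use a smooth cutoff to pass from $3$ to $3+\tilde u'$. This defines a profile with $\phi(t)=3t+u(t)+O(1)$ as $t\to\infty$. $\Box$

Given such a $\phi$, we slide it up the cusps by setting
$$\phi_a(t)=a+\phi(t-a)\quad(0\le a<\infty),\qquad\phi_\infty(t)=t.$$
These are profiles, and $\phi_a=\phi_\infty$ on $]-\infty,a]$. Since $-3\le\partial_a\phi_a\le0$, for finite $a,b$ we have
$$\phi_\infty\le\phi_a\le\phi,\qquad|\phi_a-\phi_b|\le3|a-b|. \tag{4}$$
By Lemma 2.1, for each finite $a$ the metric $g_{\phi_a}$ satisfies
$$v_{\mathcal P_i}(R)\asymp e^{\delta R}R^{-1-\kappa}L(R)\qquad(1\le i\le l). \tag{5}$$
Thus every $\mathcal P_i$ has growth rate $\delta$, and by (3)
$$\sum_{p\in\mathcal P_i}e^{-\delta|p|_{\phi_a}}=\delta\int_0^\infty e^{-\delta R}v_{\mathcal P_i}(R)\,dR<\infty. \tag{6}$$

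## 3. Proof of Theorem 1.2: convergence is an open condition

**Proposition 3.1.** *Let $\phi$ be a profile with $\sum_{p\in\mathcal P}e^{-\delta|p|_\phi}<\infty$. Let $\psi_n,\psi\le\phi$ be profiles such that $\psi_n\to\psi$ uniformly on compact sets. If $P_\psi(\delta)<\infty$, then $P_{\psi_n}(\delta)<\infty$ for all large $n$.*

**Proof.** For $1\le i\le l$ and $p\in\mathcal P_i$, put
$$\varepsilon_n(i,p)=\sup_{x,y\in\mathcal S_i}\big|e^{-\delta d_{\psi_n}(x,py)}-e^{-\delta d_\psi(x,py)}\big|,\qquad\eta_n=\sum_{i}\sum_{p\in\mathcal P_i}\varepsilon_n(i,p).$$
Fix $(i,p)$. For every profile, the geodesic from $x$ to $py$ lies in $\mathcal H_i$ and is no longer than the hyperbolic one. These geodesics therefore stay below a fixed height, where the ratio of $g_{\psi_n}$ to $g_\psi$ tends uniformly to $1$. Hence $\varepsilon_n(i,p)\to0$. Also $\varepsilon_n(i,p)\le e^{2\delta D}e^{-\delta|p|_\phi}$, so $\eta_n\to0$ by dominated convergence.

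Now fix $n$ and $\gamma\in\Gamma$. The $g_{\psi_n}$-geodesic from $o$ to $\gamma o$ crosses the interiors of $k\ge0$ horoballs, along successive segments $[x_j,y_j]$ which we call its *excursions*. These horoballs are distinct, by convexity. Write the $j$-th one as $\gamma_j\mathcal H_{i_j}$, choosing $\gamma_j\in\Gamma$ and $p_j\in\mathcal P_{i_j}$ so that
$$x_j\in\gamma_j\mathcal S_{i_j},\qquad y_j\in\gamma_jp_j\mathcal S_{i_j}.$$
The rest of the geodesic lies in $X_0$ and has the same length $\ell$ for both metrics. Therefore
$$
\begin{aligned}
e^{-\delta|\gamma|_{\psi_n}}&\le e^{-\delta\ell}\prod_{j=1}^k\Big(e^{-\delta d_\psi(x_j,y_j)}+\varepsilon_n(i_j,p_j)\Big)\\
&=\sum_{J\subset\{1,\dots,k\}}e^{-\delta\left(\ell+\sum_{j\notin J}d_\psi(x_j,y_j)\right)}\prod_{j\in J}\varepsilon_n(i_j,p_j).
\end{aligned}\tag{7}
$$

Given $J=\{j_1<\dots<j_m\}$, write
$$\gamma=\alpha_0\,p_{j_1}\alpha_1\cdots p_{j_m}\alpha_m,$$
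where the product of the factors to the left of $p_{j_r}$ is $\gamma_{j_r}$. Delete the excursions indexed by $J$, and replace the others by $g_\psi$-geodesics with the same endpoints. This leaves $m+1$ paths, of total $g_\psi$-length $\ell+\sum_{j\notin J}d_\psi(x_j,y_j)$. For $0\le r\le m$, the ends of the $r$-th path are within $D$ of two orbit points at distance $|\alpha_r|_\psi$ from each other. So the term of (7) indexed by $J$ is at most
$$\prod_{r=0}^m e^{2\delta D}e^{-\delta|\alpha_r|_\psi}\ \prod_{r=1}^m\varepsilon_n(i_{j_r},p_{j_r}).$$

The sequence $\alpha_0,(i_{j_1},p_{j_1}),\alpha_1,\dots,\alpha_m$ determines $\gamma$. It also determines the horoballs $\gamma_{j_r}\mathcal H_{i_{j_r}}$, and hence $J$. Summing over all pairs $(\gamma,J)$ thus gives
$$P_{\psi_n}(\delta)\le\sum_{m\ge0}\eta_n^m\big(e^{2\delta D}P_\psi(\delta)\big)^{m+1}.$$
This is finite as soon as $\eta_ne^{2\delta D}P_\psi(\delta)<1$. $\Box$

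**Proof of Theorem 1.2.** Take any family $(\phi_a)$ as in Section 2.2. For the hyperbolic metric, volume comparison gives $v_\Gamma(R)=O(e^{(N-1)R})$. As $\delta>N-1$, we have $P_{\phi_\infty}(\delta)<\infty$. By (4) and (6), Proposition 3.1 applies along any sequence $a_n\to\infty$. Hence
$$P_{\phi_a}(\delta)<\infty\quad\text{for all sufficiently large }a. \tag{8}$$
For such finite $a$ we get $\delta_\Gamma\le\delta=\delta_{\mathcal P_i}\le\delta_\Gamma$, so $\Gamma$ is exotic and convergent. $\Box$

**Remark.** The curvature of these metrics tends to $-9$ in every cusp, and the construction of [DPPS, §3] likewise allows asymptotically constant curvature. What makes $\Gamma$ exotic is the contrast with a large compact part of curvature $-1$. This is compatible with the divergence of lattices in globally $\frac14$-pinched spaces [DPPS2]. It shows, however, that pinching only outside a compact set, as the hypothesis is worded in Theorem 1.1 of the arXiv text of [DPPS2], is not sufficient.

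## 4. Existence of divergent exotic lattices

We first make the series diverge at the other end of the family.

**Lemma 4.1.** *There is a constant $K>0$ such that $P_\phi(\delta)=\infty$ for every profile $\phi$ satisfying $\phi(h)\ge3h+K$ for some $h\ge0$.*

**Proof.** Use the coordinates of $\mathcal H_1$ to identify $\partial\mathbb H^N$ with $\mathbb R^{N-1}\cup\{\infty\}$. Choose $q\in\Gamma$ with $q\infty\ne\infty$. Let $\mathcal B$ be a closed Euclidean ball centred at $0$ and let $\Omega=\partial\mathbb H^N\setminus\mathcal B$. If $\mathcal B$ is large enough, then $q\Omega\subset\mathcal B$.

By Bieberbach's theorem, $\mathcal P_1$ contains a lattice $\Lambda$ of translations. Passing to a sublattice, we may assume that the balls $p\mathcal B$, $p\in\Lambda$, are disjoint. The elements $pq$ with $p\in\Lambda\setminus\{1\}$ then map $\Omega$ into pairwise disjoint proper subsets of $\Omega$, so they freely generate a semigroup. None of these choices depends on $\phi$. By the triangle inequality,
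$$P_\phi(\delta)\ge\sum_{k\ge1}Q^k,\qquad\text{where }Q=\sum_{p\in\Lambda\setminus\{1\}}e^{-\delta(|p|_\phi+|q|_\phi)}.$$

At least $c_1e^{(N-1)\phi(h)}$ elements of $\Lambda$ satisfy $\|p0\|\le e^{\phi(h)}$, and each has $|p|_\phi\le2h+1+2D$ by Lemma 2.1(i). Moreover $|q|_\phi$ is at most its hyperbolic value. Since $2\delta=3(N-1)$,
$$Q\ge c_2\,e^{-2\delta h}\big(c_1e^{(N-1)\phi(h)}-1\big)\ge c_2\big(c_1e^{(N-1)K}-1\big),$$
with $c_1,c_2>0$ independent of $\phi$ and $h$. For large $K$ this is at least $1$. $\Box$

**Proof of Theorem 1.3.** Let $\kappa>0$ and $L$ be given. Take $K$ from Lemma 4.1 and then $\phi$ from Lemma 2.2. The set
$$\{a\in[0,\infty[\ :\ P_{\phi_a}(\delta)=\infty\}$$
contains $0$ by Lemma 4.1, is bounded by (8), and is closed by Proposition 3.1. Let $a^*$ be its largest element, and give $\bar X$ the metric $g_{\phi_{a^*}}$.

For $a>a^*$, (4) gives $d_{\phi_a}\le e^{3(a-a^*)}d_{\phi_{a^*}}$. Hence
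$$P_{\phi_{a^*}}\big(e^{3(a-a^*)}\delta\big)\le P_{\phi_a}(\delta)<\infty.$$
Letting $a$ decrease to $a^*$ shows that $\delta_\Gamma\le\delta$. Since $\delta_{\mathcal P_i}=\delta$, we have $\delta_\Gamma=\delta$ and $\Gamma$ is exotic. It is divergent by the choice of $a^*$.

Finally, by (5) and criterion (1), the measure $m_\Gamma$ is finite if $\kappa>1$ and infinite if $\kappa<1$. $\Box$

## 5. Counting for divergent exotic lattices

We return to the general setting of Section 2.1, and now write $\delta=\delta_\Gamma$.

**Theorem 5.1.** *Let $\Gamma$ be a divergent nonuniform lattice of a Hadamard manifold of pinched negative curvature. Suppose that*
$$v_{\mathcal P}(R)\asymp e^{\delta R}R^{-1-\kappa}L(R)$$
*for some $\kappa>0$ and some slowly varying function $L$. Then, for all $x,y\in X$,*
$$v_\Gamma(x,y;R)\asymp\frac{e^{\delta R}}{\int_1^Rt^{-\kappa}L(t)\,dt}.$$

This implies Theorem 1.4. Indeed, the metric constructed in Section 4 satisfies the hypotheses by (5), and for $\kappa<1$ the denominator is $\asymp R^{1-\kappa}L(R)$ by (3).

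### 5.1. Cutting and gluing geodesics

The first lemma is a standard device for concatenating geodesics; see [Ya] for a general version.

**Lemma 5.2.** *There are a finite set $F\subset\Gamma$ and a constant $C_0\ge\max_{f\in F}|f|$ such that, for all $\alpha,\beta\in\Gamma$, some $f\in F$ satisfies $|\alpha f\beta|\ge|\alpha|+|\beta|-C_0$.*

**Proof.** Enumerate $\Gamma=\{f_1,f_2,\dots\}$, and let $(x|y)=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$ be the Gromov product. We claim that, for some $n$,
$$\min_{j\le n}\,(x|f_jy)\le n\qquad\text{for all }x,y\in X.$$
Otherwise there are points $x_n,y_n$ with $(x_n|f_jy_n)>n$ for all $j\le n$. Along a subsequence, $x_n\to\xi$ and $y_n\to\zeta$ in $X\cup\partial X$. Since the products tend to infinity, $\xi\in\partial X$ and $f_j\zeta=\xi$ for every $j$. Then $\Gamma$ fixes $\xi$, a contradiction.

Take $F=\{f_1,\dots,f_n\}$, and apply the claim to $x=\alpha^{-1}o$ and $y=\beta o$. For some $f\in F$,
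$$|\alpha f\beta|=d(x,fy)\ge|\alpha|+|f\beta|-2n\ge|\alpha|+|\beta|-|f|-2n.\qquad\Box$$

The second lemma says that a geodesic makes essentially one excursion at a time.

**Lemma 5.3.** *For every $C>0$ there is a constant $M$ such that, for all $\gamma\in\Gamma$ and $t\ge0$, at most $M$ factorizations $\gamma=\alpha p\beta$ with $\alpha,\beta\in\Gamma$ and $p\in\mathcal P$ satisfy*
$$|\alpha|+|p|+|\beta|\le|\gamma|+C,\qquad|\alpha|-C\le t\le|\alpha|+|p|+C.$$

**Proof.** Let $\sigma:\mathbb R\to X$ be a unit speed geodesic with $\sigma(0)=o$ and $\sigma(|\gamma|)=\gamma o$. To each such factorization attach the interval $[a,b]=[\,|\alpha|,|\alpha|+|p|\,]$. We have $b-C\le|\alpha p|\le b$. By property (b), the points $\alpha o$ and $\alpha po$ lie within $C_1=3C+2\Delta$ of $\sigma(a)$ and $\sigma(b)$ respectively. In particular $a$ and $b$ belong to
$$Z=\{s\in\mathbb R:d(\sigma(s),\Gamma o)\le C_1\}.$$

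We claim that every $s\in Z\cap[a,b]$ lies within $C_2=4C_1+2\Delta+D$ of $a$ or of $b$. Say $p\in\mathcal P_i$, and let $\xi$ be the centre of $\alpha\mathcal H_i=\alpha p\mathcal H_i$. By convexity of the distance, $\sigma(s)$ is within $C_1$ of $[\alpha o,\alpha po]$. By property (a), it is then within $C_1+\Delta$ of a point $y$ on one of the rays $[\alpha o,\xi)$, $[\alpha po,\xi)$. Let $r$ be the distance from $y$ to the origin of that ray.

Both origins are within $D$ of $\alpha\,\partial\mathcal H_i$, so $y$ has height at least $r-D$ above this horosphere. The interior of the horoball contains no orbit point. Hence
$$r-D\le d(y,\Gamma o)\le2C_1+\Delta.$$
So $\sigma(s)$ is within $2C_1+\Delta+r\le C_2$ of $\sigma(a)$ or $\sigma(b)$, as claimed.

Among the finitely many intervals attached to our factorizations, let $[a_0,b_0]$ have the smallest left endpoint. Any other left endpoint $a$ lies in $Z\cap[a_0,t+C]$. By the claim, either $a\le a_0+C_2$ or $a\ge b_0-C_2\ge t-C-C_2$. Thus every left endpoint is within $C+C_2$ of $a_0$ or of $t$. Symmetrically, every right endpoint is within $C+C_2$ of the largest right endpoint or of $t$.

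Each of $\alpha o$ and $\alpha po$ is therefore confined to two balls of radius $\rho=C+C_1+C_2$. These two points determine the factorization, so $M=4v_\Gamma(2\rho)^2$ works. $\Box$

Put $c=2D$. For a triple $\theta=(\alpha,p,\beta)\in\Gamma\times\mathcal P\times\Gamma$, put $|\theta|=|\alpha|+|p|+|\beta|$. For $t\ge0$, define
$$\Theta_t=\{(\alpha,p,\beta):\ |\alpha|\le t\le|\alpha|+|p|+c\}.$$
Note that $\beta$ is unconstrained.

**Proposition 5.4.** *There are constants $C,M$ such that, for every $t\ge0$, there exist*

*(i) an injective map $\{\gamma\in\Gamma:|\gamma|\ge t\}\to\Theta_t$,*

*(ii) a map $\Theta_t\to\Gamma$ whose fibres have at most $M$ elements,*

*each of which changes the length $|\cdot|$ by at most $C$.*

**Proof.** (i) If $t<D$, send $\gamma$ to $(1,1,\gamma)$. Otherwise parametrize $[o,\gamma o]$ by arc length as $\sigma$. If $\sigma(t-D)\in X_0$, put $a=b=t-D$. If not, let $\sigma([a,b])$ be the excursion containing $\sigma(t-D)$. In both cases (2) provides $\alpha\in\Gamma$ and $p\in\mathcal P$, with $p=1$ in the first case, such that
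$$d(\alpha o,\sigma(a))\le D,\qquad d(\alpha po,\sigma(b))\le D.$$
Send $\gamma$ to $\theta=(\alpha,p,(\alpha p)^{-1}\gamma)$. We have $|\alpha|\le a+D\le t$ and $|\alpha|+|p|\ge b-D\ge t-c$, so $\theta\in\Theta_t$. Also $|\gamma|\le|\theta|\le|\gamma|+4D$. The map is injective because the entries of $\theta$ multiply to $\gamma$.

(ii) Given $\theta=(\alpha,p,\beta)\in\Theta_t$, apply Lemma 5.2 to $(\alpha,p)$ and then to $(\alpha fp,\beta)$. This gives $f,f'\in F$ such that $\gamma=\alpha fpf'\beta$ satisfies $\big||\gamma|-|\theta|\big|\le2C_0$. Send $\theta$ to $\gamma$.

The factorization $\gamma=(\alpha f)\,p\,(f'\beta)$ satisfies the conditions of Lemma 5.3 with the constant $4C_0+c$. Together with $(f,f')\in F^2$ it determines $\theta$. So the fibres are bounded independently of $t$. $\Box$

### 5.2. A renewal estimate

Set
$$T(r)=\sum_{p\in\mathcal P,\ |p|+c\ge r}e^{-\delta|p|},\qquad I(R)=\int_0^RT(r)\,dr,\qquad U(R)=\sum_{|\gamma|\le R}e^{-\delta|\gamma|}.$$
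We first count triples at a fixed time. The result is an analogue of the last-exit decomposition of a renewal process. It is related to the shadow lemma for cusped manifolds [Sch], and the limit $s\downarrow\delta$ is the one in Patterson's construction, though no measure is needed here.

**Proposition 5.5.** *If $\Gamma$ is divergent, then for every $t\ge0$*
$$e^{-\delta C}\le\sum_{|\alpha|\le t}e^{-\delta|\alpha|}\,T(t-|\alpha|)\le Me^{\delta C}. \tag{9}$$
*Moreover $U(R)\asymp R/I(R)$.*

**Proof.** For $s>\delta$, Proposition 5.4 gives
$$e^{-sC}\big(P_\Gamma(s)-v_\Gamma(t)\big)\le\sum_{\theta\in\Theta_t}e^{-s|\theta|}\le Me^{sC}P_\Gamma(s).$$
The middle sum factors as
$$P_\Gamma(s)\sum_{|\alpha|\le t}e^{-s|\alpha|}\sum_{|p|+c\ge t-|\alpha|}e^{-s|p|}.$$
Divide by $P_\Gamma(s)$ and let $s\downarrow\delta$. Since $P_\Gamma(s)\to\infty$, monotone convergence gives (9). Taking $t=0$ shows that $T$ is finite.

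The last assertion follows as in Erickson's estimate for renewal functions [E2]. Integrating (9) over $[0,R]$ gives
$$G(R):=\sum_{|\alpha|\le R}e^{-\delta|\alpha|}I(R-|\alpha|)\asymp R.$$
As $I$ is increasing, $G(R)\le U(R)I(R)\le G(2R)$. $\Box$

### 5.3. Proof of Theorem 5.1

Put $W(r)=\sum_{p\in\mathcal P,\ |p|\le r}(|p|+c)$. The hypothesis gives $v_{\mathcal P}(r/2)=o(v_{\mathcal P}(r))$, so
$$W(r)\asymp r\,v_{\mathcal P}(r)\asymp e^{\delta r}r^{-\kappa}L(r).$$
On the other hand,
$$T(r+c)=\delta\int_r^\infty e^{-\delta t}v_{\mathcal P}(t)\,dt-e^{-\delta r}\,\#\{p\in\mathcal P:|p|<r\}.$$
The first term is $\asymp r^{-\kappa}L(r)$ by (3), and the second is $O(r^{-1-\kappa}L(r))$. Hence $T(r)\asymp r^{-\kappa}L(r)$, and
$$W(r)\asymp e^{\delta r}T(r),\qquad I(R)\asymp\int_1^Rt^{-\kappa}L(t)\,dt. \tag{10}$$
The first comparison holds uniformly for **all** $r\ge0$, because on bounded intervals both sides are bounded above and below by positive constants.

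We now count the triples of length at most $R$, over all times:
$$\Sigma(R)=\int_0^\infty\#\{\theta\in\Theta_t:|\theta|\le R\}\,dt .$$
This is the geometric counterpart of differentiating the generating function of a renewal sequence.

A triple $(\alpha,p,\beta)$ belongs to $\Theta_t$ during a time interval of length $|p|+c$. Using (10), and then (9) with $t=R-|\beta|$, we find
$$
\begin{aligned}
\Sigma(R)&=\sum_{|\beta|\le R}\ \sum_{|\alpha|\le R-|\beta|}W(R-|\beta|-|\alpha|)\\
&\asymp\sum_{|\beta|\le R}e^{\delta(R-|\beta|)}\sum_{|\alpha|\le R-|\beta|}e^{-\delta|\alpha|}\,T(R-|\beta|-|\alpha|)\\
&\asymp e^{\delta R}U(R)\ \asymp\ \frac{R\,e^{\delta R}}{I(R)}.
\end{aligned}\tag{11}
$$

We can also estimate the integrand of $\Sigma(R)$ by Proposition 5.4. It is always at most $Mv_\Gamma(R+C)$, and it vanishes for $t>R+c$. For $t\le R/2$ it is at least $v_\Gamma(R-C)-v_\Gamma(R/2)$. Therefore
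$$\frac R2\big(v_\Gamma(R-C)-v_\Gamma(R/2)\big)\le\Sigma(R)\le M(R+c)\,v_\Gamma(R+C). \tag{12}$$

By the definition of $\delta$, we have $v_\Gamma(R/2)=O(e^{3\delta R/4})$. This is negligible compared with $e^{\delta R}/I(R)$, since $I(R)\le T(0)R$. Moreover $I$ is increasing and concave, so a bounded shift of $R$ changes $e^{\delta R}/I(R)$ by a bounded factor. Comparing (11) with (12) gives
$$v_\Gamma(R)\asymp\frac{e^{\delta R}}{I(R)}.$$

Finally, $v_\Gamma(x,y;R)$ lies between $v_\Gamma(R-\rho)$ and $v_\Gamma(R+\rho)$, where $\rho=d(o,x)+d(o,y)$. With (10), this proves Theorem 5.1, and hence Theorem 1.4. $\Box$
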